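\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Te}{T_{\mathrm{ess}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sg}{\mathsf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Extinction for critical fast diffusion]{The sharp uniform extinction rate for critical fast diffusion and its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

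\begin{abstract}
We study nonnegative solutions of $\partial_t u+(-\Delta)^s(u^{\frac{N-2s}{N+2s}})=0$ on $\R^N$, where $0<s\le1$ and $N>2s$. For regular, rapidly decaying data, K\"onig and Yu bounded the relative error with respect to an Aubin--Talenti extinction profile by $(T_*-t)^{\frac{N+2s}{N-2s+2}}$ in an energy norm. We obtain this rate in the uniform norm, with all derivatives, and determine exactly for which locally integrable data it holds: the tail of the datum must extinguish strictly earlier than the datum itself. This covers all nonnegative data in $L^{\frac{2N}{N+2s}}$, and on an open dense subset of these the rate is attained. We list all other rates that occur. In terms of Riesz potentials, we characterize finite time extinction, and we find the largest class of data closed under domination for which the rate holds. Finally, we treat sign-changing solutions up to the optimal two-bubble threshold.
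\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The extinction rate on $\R^N$}
Let $s\in(0,1]$ and $N>2s$, and put
\[
m=\frac{N-2s}{N+2s},\qquad p=\frac1m,\qquad q=1+m=\frac{2N}{N+2s}.
\]
This paper concerns the critical fast diffusion equation
\begin{equation}\label{fde}
\partial_tu+(-\Delta)^s(|u|^{m-1}u)=0\quad\text{on }(0,\infty)\times\R^N,\qquad u(0)=u_0 .
\end{equation}
Let $U$ be the positive multiple of $(1+|x|^2)^{-\frac{N-2s}2}$ that solves $(-\Delta)^sU=U^p$, and let $U[z,\lambda](x)=\lambda^{\frac{N-2s}2}U(\lambda(x-z))$. Separating variables yields the solutions
\[
U_{T_*,z,\lambda}(t,x)=\big((1-m)(T_*-t)\big)^{\frac1{1-m}}\,U[z,\lambda](x)^p ,
\]
which vanish at time $T_*$.

These profiles attract many other solutions. For suitable $T_*,z,\lambda$, the quotient $u/U_{T_*,z,\lambda}$ tends to $1$ uniformly as $t\to T_*^-$ in the following cases.
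\begin{itemize}
\item $s=1$, and $u_0\not\equiv0$ is continuous with $0\le u_0\lesssim U^p$ (del Pino and S\'aez \cite{dPS}).
\item $s<1$, and $u_0/U^p$ lifts to a positive $C^2$ function on the sphere (Jin and Xiong \cite{JX}).
\end{itemize}
Rates of convergence were found in \cite{CFM,DK}. K\"onig and Yu \cite[Theorem 1.1]{KY} then proved, under the same hypotheses, that
\begin{equation}\label{KY}
\Big\|\Big(\frac{u(t)}{U_{T_*,z,\lambda}(t)}-1\Big)U[z,\lambda]\Big\|_{\dot H^s(\R^N)}\lesssim(T_*-t)^{\frac{N+2s}{N-2s+2}} .
\end{equation}
Their exponent is sharp in the sense that it is the one predicted by the linearized equation. In the uniform norm they obtain the smaller exponent $\frac{2(N+2s)}{(N-2s+2)^2}$.

We shall recover the full exponent in the uniform norm, replace the hypotheses on $u_0$ by a necessary and sufficient one, and show that the exponent is attained by the nonlinear flow.

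We allow any $0\le u_0\in L^1_{\rm loc}(\R^N)$. Set
\[
E_R=\{|x|>R\}\cup\{u_0>R\}.
\]
By the solution of \eqref{fde} we mean the minimal one, namely the increasing limit as $R\to\infty$ of the strong solutions \cite{BC1,dPQRV} with data $u_0\one_{\R^N\setminus E_R}$; compare \cite{HP,BV1}. For integrable $u_0$ it is the usual solution, by $L^1$-contraction. Let $T_*=T_*(u_0)\in[0,\infty]$ be its extinction time. We define the \emph{essential extinction time} as the nonincreasing limit
\[
\Te=\Te(u_0):=\lim_{R\to\infty}T_*(u_0\one_{E_R})\ \le\ T_*(u_0).
\]
Let $\mathcal S(x)=\big(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\big)$. Given $z$ and $\lambda$, we view the relative error as a function $\mathrm h$ on the sphere:
\[
\mathrm h\big(t,\mathcal S(\lambda(x-z))\big):=\frac{u(t,x)}{U_{T_*,z,\lambda}(t,x)}-1 .
\]

\begin{theorem}\label{thm main}
Let $0\le u_0\in L^1_{\rm loc}(\R^N)$ with $0<T_*<\infty$. The following are equivalent.
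\begin{enumerate}[(i)]
\item $\Te(u_0)<T_*(u_0)$.
\item $u(t)\in L^q(\R^N)$ for some $t\in[0,T_*)$.
\item There are $z\in\R^N$ and $\lambda>0$ such that
\begin{equation}\label{rate}
\Big\|\frac{u(t)}{U_{T_*,z,\lambda}(t)}-1\Big\|_{L^\infty(\R^N)}\lesssim(T_*-t)^{\frac{N+2s}{N-2s+2}}\qquad\text{as }t\to T_*^- .
\end{equation}
\end{enumerate}
In that case $\|\mathrm h(t)\|_{C^k(\Sp)}$ obeys the same bound for every $k$, and \eqref{KY} holds. In particular, all this applies to every nonzero $u_0\ge0$ in $L^{\frac{2N}{N+2s}}(\R^N)$.
\end{theorem}

Thus, if (i) fails, the relative error is unbounded at every time before extinction.

Our second result identifies the leading term of $\mathrm h$. Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$ on $\Sp$, and put
\[
\alpha_\ell=\frac{\Gamma(\ell+\frac N2+s)}{\Gamma(\ell+\frac N2-s)},\qquad
\mu_\ell=\frac{\alpha_\ell}{\alpha_1}-1,\qquad
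\kappa_\ell=\frac{\mu_\ell}{1-m}.
\]
Then $\mu_2=\frac{4s}{N-2s+2}$ and $\kappa_2=\frac{N+2s}{N-2s+2}$.

\begin{theorem}\label{thm sharp}
\begin{enumerate}[(i)]
\item Suppose that the equivalent conditions of Theorem \ref{thm main} hold. Then either $u=U_{T_*,z,\lambda}$ for $\Te<t<T_*$, or there are $\ell\ge2$ and $Y\in\cH_\ell\setminus\{0\}$ such that
\begin{equation}\label{expansion}
\big\|\mathrm h(t)-(T_*-t)^{\kappa_\ell}Y\big\|_{C^k(\Sp)}\lesssim(T_*-t)^\kappa\qquad\text{as }t\to T_*^-
\end{equation}
for all $k$ and all $\kappa<\min\{2\kappa_\ell,\kappa_{\ell+1}\}$.
\item Every such pair $(\ell,Y)$ occurs for some positive $u_0\in L^q(\R^N)$.
\item The data for which \eqref{expansion} holds with $\ell=2$ form an open dense subset of $\{u_0\in L^q(\R^N):u_0\ge0,\ u_0\not\equiv0\}$. For these data the two sides of \eqref{rate} are comparable.
\end{enumerate}
\end{theorem}

\begin{remarks}
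\begin{enumerate}[(a)]
\item Once a solution is smooth on the sphere, passing from the energy norm to $C^k$ is a matter of parabolic regularity. The substance of the two theorems lies in the class of data and in the lower bounds.
\item For $s=1$ on bounded domains, sharp rates are due to Bonforte and Figalli \cite{BF}; see also \cite{Ak}. In that setting, stronger norms, higher order asymptotics and optimality are treated in \cite{JX2,CMS,AM}.
\end{enumerate}
\end{remarks}

\subsection{Explicit conditions on the initial datum}
Both times in Theorem \ref{thm main}(i) can be computed from $u_0$ up to a fixed factor. Let $I=(-\Delta)^{-s}$ be the Riesz potential and set
\[
\Lambda(u_0):=\operatorname*{ess\,sup}_{\R^N}\frac{I\big((Iu_0)^p\big)}{Iu_0},
\]
with $\Lambda(0)=0$, and $\Lambda(u_0)=\infty$ if $Iu_0\equiv\infty$.

\begin{theorem}\label{thm data}
Let $0\le u_0\in L^1_{\rm loc}(\R^N)$, $u_0\not\equiv0$.
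\begin{enumerate}[(i)]
\item The solution extinguishes in finite time if and only if $\Lambda(u_0)<\infty$. More precisely,
\[
\Lambda(u_0)^m\le T_*(u_0)\le\frac{N+2s}{2s}\,\Lambda(u_0)^m .
\]
\item Finite time extinction and \eqref{rate} hold for every nonzero datum $\tilde u_0$ with $0\le\tilde u_0\le u_0$ if and only if
\begin{equation}\label{vanishing}
\lim_{R\to\infty}\Lambda(u_0\one_{E_R})=0 .
\end{equation}
\end{enumerate}
\end{theorem}

So \eqref{vanishing} is the weakest size condition on the datum that guarantees \eqref{rate}. For tails of the critical size, $\Te$ can be computed exactly.

\begin{corollary}\label{cor cyl}
Let $u_0\ge0$ be bounded, with $|x|^{\frac{N+2s}2}u_0(x)\to A\in(0,\infty)$ as $|x|\to\infty$. Then $T_*<\infty$ and
\[
\Te=\frac{A^{1-m}}{(1-m)C_H},\qquad\text{where } C_H=2^{2s}\frac{\Gamma(\frac{N+2s}4)^2}{\Gamma(\frac{N-2s}4)^2}.
\]
Hence \eqref{rate} holds exactly when the solution lives longer than this time. Moreover, \eqref{rate} fails for the two data $|x|^{-\frac{N+2s}2}\one_{\{|x|>1\}}$ and $|x|^{-\frac{N+2s}2}\one_{\{|x|<1\}}$.
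\end{corollary}

\begin{remarks}
\begin{enumerate}[(a)]
\item By the last two examples, $q$ is the only exponent $r$ such that \eqref{rate} holds for all nonzero nonnegative data in $L^r$. On the other hand, \eqref{vanishing} goes well beyond $L^q$. It holds whenever $Iu_0\lesssim U$, by Lemma \ref{lem smoothing}(a) and Proposition \ref{prop smoothing}. For $s>\frac12$ this includes $\phi(x_1)\one_{\{|x|<1\}}$ with any $0\le\phi\in L^1(\R)$.
\item For $s=1$, Daskalopoulos and Sesum \cite{DS} constructed a class of solutions that outlive their cylindrical tail and then approach a bubble. Daskalopoulos, King and Sesum \cite{DKS} studied this transition, as well as solutions that die with their tail and approach solitons. These are the closest precedents we know for Theorem \ref{thm main}(i). We do not attempt to classify the behavior when $\Te=T_*$.
\item Membership in the Marcinkiewicz space $L^{q,\infty}$ is known to suffice for extinction. For this, and for smoothing effects with general $m$, see V\'azquez \cite{V} when $s=1$ and Boudaoud, de Pablo and Quir\'os \cite{BdPQ} when $s<1$. The book \cite{V} also describes solutions that become bounded only after a delay.
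\item The condition $\Lambda<\infty$ comes from the theory of trace inequalities and of Lane--Emden equations with a source \cite{MV,KV,BrC}. We borrow the elliptic supersolution in Section \ref{sec data} from there.
\end{enumerate}
\end{remarks}

\subsection{Sign-changing solutions}
It is noted in \cite{KY} that an analogue of \eqref{KY} for sign-changing solutions is open for all $s\in(0,1]$. We provide one up to the energy of two bubbles. For $u_0\in L^q(\R^N)\subset\dot H^{-s}(\R^N)$ of arbitrary sign, we understand \eqref{fde} as the gradient flow of $\frac1q\int|u|^q$ in $\dot H^{-s}$; see \cite{Br}. Let $S_{N,s}$ be the best constant in $S_{N,s}\|w\|_{p+1}^2\le\|w\|_{\dot H^s}^2$.

\begin{theorem}\label{thm sign}
Let $u_0\in L^q(\R^N)\setminus\{0\}$ satisfy
\begin{equation}\label{two bubbles}
\|u_0\|_q^2\le2^{\frac{2s}N}S_{N,s}\|u_0\|_{\dot H^{-s}}^2 .
\end{equation}
Then one of $\pm u$ becomes nonnegative strictly before the extinction time, and it satisfies \eqref{KY} and \eqref{rate}. This is false if $2^{2s/N}$ is replaced by any larger number.
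\end{theorem}

By duality, \eqref{two bubbles} holds if $w_0=|u_0|^{m-1}u_0$ satisfies $\|w_0\|_{\dot H^s}^2\le2^{2s/N}S_{N,s}\|w_0\|_{p+1}^2$.

Section \ref{sec sphere} transfers the equation to the sphere and collects the known results we use. Theorems \ref{thm main}, \ref{thm sharp}, \ref{thm data} and \ref{thm sign} are proved in Sections \ref{sec main}, \ref{sec sharp}, \ref{sec data} and \ref{sec sign}, respectively.

\textit{Notation.} On $\Sp$, integrals, norms $\|\cdot\|_r$ and the product $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure, and $\xi$ denotes a point. We write $L^r_+$ for the cone of nonnegative functions in $L^r(\Sp)$. Constants $c,C$ are independent of time.

\section{The flow on the sphere and its linearization}\label{sec sphere}

We always associate to $u$ the function $f$ on $\Sp$ with $u=U^p\,f\circ\mathcal S$. Then $\|f\|_q$ is a fixed multiple of $\|u\|_q$, and \eqref{fde} becomes, for $u\ge0$,
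\begin{equation}\label{sphere}
\partial_tf+Pf^m=0 .
\end{equation}
Here $P$ is determined by $(-\Delta)^s(U\,v\circ\mathcal S)=U^p\,(Pv)\circ\mathcal S$. We recall its properties; see \cite{JX,Lieb}. It is an elliptic pseudodifferential operator of order $2s$, equal to $\alpha_\ell/\alpha_0$ on $\cH_\ell$. It is given by
\begin{equation}\label{P}
Pv(\xi)=v(\xi)+c\ \mathrm{p.v.}\!\int\frac{v(\xi)-v(\eta)}{|\xi-\eta|^{N+2s}}\diff\eta\quad(s<1),\qquad P=1-c\Delta\quad(s=1).
\end{equation}
Its inverse $G$ has kernel $c|\xi-\eta|^{2s-N}$. So $G1=1$, and $Gf\ge c\int f$ for $f\ge0$. The sharp Sobolev inequality and its dual read
\begin{equation}\label{sobolev}
\|v\|_{p+1}^2\le\langle v,Pv\rangle,\qquad\langle f,Gf\rangle\le\|f\|_q^2 .
\end{equation}

For $a=(z,\log\lambda)\in\R^{N+1}$, the symmetry $u\mapsto\lambda^{\frac{N+2s}2}u(\lambda(\cdot-z))$ of \eqref{fde} becomes $\Gamma_af=B_a\,f\circ\Phi_a$. Here $\Phi_a$ is a conformal diffeomorphism of $\Sp$ depending smoothly on $a$, and $B_a\circ\mathcal S=(U[z,\lambda]/U)^p$. We call the functions $B_a$ \emph{bubbles}. In every $C^k$ norm,
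\begin{equation}\label{Ba}
B_a=1+\tfrac{N+2s}2\,a\cdot\xi+\cO(|a|^2)\qquad\text{as }a\to0 .
\end{equation}

A function on $\Sp$ is called \emph{regular} if it is smooth and positive. We take the theory for regular data from the literature.

\begin{proposition}\label{prop known}
\begin{enumerate}[(i)]
\item If $f_0$ is regular, the solution has a finite extinction time $T$. It is smooth and positive on $[0,T)\times\Sp$, and tends to $0$ uniformly as $t\to T$.
\item If a smooth solution satisfies $\delta\le f\le1/\delta$ on $[t-\delta,t]\times\Sp$, then $\|f(t)\|_{C^k}\le C(N,s,k,\delta)$.
\item In (i), $((1-m)(T-t))^{-\frac1{1-m}}f(t)$ converges uniformly to a bubble.
\end{enumerate}
\end{proposition}

For $s=1$, see \cite{Ye,dPS}; part (ii) is then classical. For $s<1$, see \cite[Theorems 1.3 and 5.1, and the proof of Proposition 4.4]{JX}. The results of \cite{JX} are stated for $N\ge2$, so we explain the case $N=1$ in the appendix. We call the solutions in (i), extended by zero for $t\ge T$, \emph{regular solutions}.

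\begin{lemma}\label{lem semigroup}
The regular solutions extend to a continuous semigroup $\Sg_t$ of order-preserving contractions of $L^1_+$, which commutes with every $\Gamma_a$. For $f_0\in L^1_+$, the function $f(t)=\Sg_tf_0$ corresponds to the minimal solution of \eqref{fde}, and
\begin{align}
Gf(t_0)-Gf(t)&=\int_{t_0}^tf(\sigma)^m\diff\sigma&&(0\le t_0\le t),\label{dual}\\
f(t)&\le(t/t_0)^{\frac1{1-m}}f(t_0)&&(0<t_0\le t).\label{BC}
\end{align}
The extinction time $T(f_0)$ is monotone, lower semicontinuous on $L^1_+$, positive for $f_0\ne0$, and satisfies
\begin{equation}\label{T}
T(c\,\Gamma_af_0)=c^{1-m}T(f_0),\qquad T(f_0)\le\frac{\|f_0\|_q^{1-m}}{1-m}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{P} we have $\int_{\{v>0\}}Pv\ge0$ for $v\in C^2$. Hence $\int(f-g)_+$ is nonincreasing for any two classical solutions. Since regular data are dense in $L^1_+$, this gives the semigroup. Identity \eqref{dual} and the symmetries pass to the limit, including $\Sg_t(cf_0)=c\,\Sg_{c^{m-1}t}f_0$. Combining the latter with $\Sg_tf_0\le\Sg_t(cf_0)$ for $c\ge1$ gives \eqref{BC}, which is the estimate of B\'enilan and Crandall \cite{BC2}.

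A bounded $f_0$ is the a.e.\ limit of uniformly bounded regular data. The corresponding functions on $\R^N$ converge in $L^1(\R^N)$, so $\Sg_tf_0$ corresponds to the strong solution. Monotone convergence identifies the minimal solution for general $f_0$.

The sets $\{T\le t\}=\{\Sg_tf_0=0\}$ are closed, so $T$ is lower semicontinuous. For regular solutions, \eqref{sobolev} gives $\frac{\diff}{\diff t}\|f\|_q\le-\|f\|_q^m$. This proves the inequality in \eqref{T} for regular data, and semicontinuity extends it. The other properties of $T$ are immediate.
\end{proof}

Suppose that $f$ has extinction time $T$ and that $f(t_0)$ is regular. We set
\begin{equation}\label{rescale}
F(\tau)=\frac{f(t)}{\theta(t)},\qquad\theta(t)=\big((1-m)(T-t)\big)^{\frac1{1-m}},\qquad T-t=(T-t_0)e^{-(1-m)\tau},
\end{equation}
for $\tau\ge0$, and call $F$ a \emph{normalized solution}. It satisfies
\begin{equation}\label{F}
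\partial_\tau F+PF^m=F,\qquad T(F(\tau))=\frac1{1-m}.
\end{equation}
This class is invariant under forward time shifts and under $\Gamma_a$. Every bubble $B$ also has $T(B)=\frac1{1-m}$. So \eqref{T} and the monotonicity of $T$ give
\begin{equation}\label{cross}
\min\frac{F(\tau)}B\le1\le\max\frac{F(\tau)}B .
\end{equation}
The function $h=F-1$ solves
\begin{equation}\label{h}
\partial_\tau h+Dh=-PQ(h),\qquad D=mP-1,\quad Q(h)=(1+h)^m-1-mh .
\end{equation}
Since $\alpha_1/\alpha_0=p$, the operator $D$ equals $\mu_\ell$ on $\cH_\ell$. Note that $\mu_0=m-1$, $\mu_1=0$, and that $\mu_\ell$ grows like $\ell^{2s}$.

Finally, if $|h|\le\frac12$ on $[\tau-1,\tau]\times\Sp$, then Proposition \ref{prop known}(ii) and interpolation yield
\begin{equation}\label{interp}
\|h(\tau)\|_{C^k}\le C(N,s,k,\vartheta)\,\|h(\tau)\|_2^\vartheta\qquad\text{for all }k\text{ and all }\vartheta\in(0,1).
\end{equation}

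\section{Proof of Theorem \ref{thm main}}\label{sec main}

The theorem rests on two propositions. The first says that $\Te$ is exactly the time at which the solution becomes regular.

\begin{proposition}\label{prop smoothing}
Let $f_0\in L^1_+$ and $f(t)=\Sg_tf_0$. Then $f(t)\notin L^q$ for $t<\Te$, and $f(t)\in L^\infty$ for $t>\Te$. If $\Te<\infty$, then $T(f_0)<\infty$, and $f(t)$ is regular for $\Te<t<T(f_0)$.
\end{proposition}

\begin{proposition}\label{prop expansion}
Let $F\not\equiv1$ be a normalized solution that tends to $1$ uniformly. Then there are $\ell\ge2$ and $Y\in\cH_\ell\setminus\{0\}$ such that
\[
\|F(\tau)-1-e^{-\mu_\ell\tau}Y\|_{C^k}=\cO(e^{-\gamma\tau})
\]
for all $k$ and all $\gamma<\min\{2\mu_\ell,\mu_{\ell+1}\}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm main} and of Theorem \ref{thm sharp}(i)]
By \eqref{dual} and Jensen's inequality, $\frac{\diff}{\diff t}\int f\ge-(\int f)^m$ for data in $L^1_+$. Hence $(\int f_0)^{1-m}\le(1-m)T(f_0)$. Applying this to truncations, we find that
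\begin{equation}\label{L1}
T_*(u_0)<\infty\quad\text{implies}\quad f_0\in L^1_+ .
\end{equation}
Now (i) and (ii) are equivalent by Proposition \ref{prop smoothing}, and (iii) clearly implies (ii).

Assume (i). Then $f(t_0)$ is regular for every $t_0\in(\Te,T_*)$. By Proposition \ref{prop known}(iii), the normalized solution \eqref{rescale} converges to a bubble, which does not depend on $t_0$. After a translation and a dilation this bubble is $1$, so that $\mathrm h(t)=F(\tau)-1$.

If $F\equiv1$ for every $t_0$, we are in the first case of Theorem \ref{thm sharp}(i). Otherwise Proposition \ref{prop expansion} gives \eqref{expansion}, because $e^{-\mu_\ell\tau}$ is a multiple of $(T_*-t)^{\kappa_\ell}$. In both cases $\|\mathrm h(t)\|_{C^k}\lesssim(T_*-t)^{\kappa_2}$. This includes \eqref{rate}. It also includes \eqref{KY}, whose left side is a multiple of $\langle\mathrm h,P\mathrm h\rangle^{1/2}$.

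Finally, a nonzero $u_0\ge0$ in $L^q$ has $0<T_*<\infty$ by Lemma \ref{lem semigroup}, and it satisfies (ii).
\end{proof}

\subsection{The proof of Proposition \ref{prop smoothing}}
We compare the potentials of solutions rather than the solutions themselves. The use of potentials in nonlinear diffusion goes back at least to Pierre \cite{Pi}. The gain here is that one may add a constant to a potential.

\begin{lemma}\label{lem comparison}
Let $f_0,g_0\in L^1_+$.
\begin{enumerate}[(a)]
\item If $Gf_0\le M+Gg_0$ for a constant $M\ge0$, then $G\Sg_tf_0\le M+G\Sg_tg_0$ for all $t\ge0$.
\item If $f_0^m\ge b\,Gf_0$ for a constant $b>0$, then $T(f_0)\le\frac1{(1-m)b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $f_0,g_0$ by $e^{\eps\Delta}f_0+\eps$ and $e^{\eps\Delta}g_0+\eps$ preserves the hypothesis. So we may assume that the solutions $f,g$ are regular. Then $Z=G(f-g)$ is continuous, smooth in $\xi$, and $C^1$ in $t\in[0,\infty)$, with
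\begin{equation}\label{Z}
\partial_tZ\le g^m-f^m .
\end{equation}
(In fact equality holds.) Suppose that the maximum of $Z$ over some $[0,t_1]\times\Sp$ exceeds $M$. It is attained at a positive time, so $\partial_tZ\ge0$ at the maximum point. But there \eqref{P} gives $f-g=PZ\ge Z>0$. This contradicts \eqref{Z}.

(b) Assume $f_0\ne0$. By Jensen's inequality, the regular function $e^{\eps\Delta}f_0$ satisfies the same hypothesis. By semicontinuity of $T$ we may therefore assume that $f_0$ is regular. Put
\[
g(t)=\varphi(t)f_0,\qquad\varphi(t)=\big(1-(1-m)bt\big)_+^{\frac1{1-m}} .
\]
Then $\partial_tGg=-b\varphi^mGf_0\ge-g^m$, so \eqref{Z} holds again. The argument in (a), with $M=0$, gives $Gf(t)\le\varphi(t)Gf_0$.
\end{proof}

\begin{lemma}\label{lem smoothing}
Let $f_0\in L^1_+$, $f(t)=\Sg_tf_0$ and $T=T(f_0)$.
\begin{enumerate}[(a)]
\item If $Gf_0\le M+Gg_0$ with $M\ge0$ and $g_0\in L^1_+$, and if $T(g_0)<t_0<t$, then
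\[
f(t)^m\le\frac M{t-t_0}\Big(\frac t{t_0}\Big)^{\frac m{1-m}} .
\]
\item If $0<t<T<\infty$, then $f(t)^m\ge\frac cT\big(\frac tT\big)^{\frac m{1-m}}\int f(t)$, with $c=c(N,s)>0$.
\item If $f(t)\in L^q$, $0\le g_n\le f_0$ and $\|g_n\|_1\to0$, then $\limsup T(g_n)\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) we turn bounds for potentials into pointwise bounds by means of \eqref{dual} and \eqref{BC}. This device is due to Bonforte and V\'azquez \cite{BV2}; see \cite{BII} for $m<1$.

(a) Lemma \ref{lem comparison}(a) gives $Gf(t_0)\le M$. Hence
\[
(t-t_0)\Big(\frac{t_0}t\Big)^{\frac m{1-m}}f(t)^m\le\int_{t_0}^tf^m\diff\sigma\le Gf(t_0)\le M .
\]

(b) In the same way,
\[
c\int f(t)\le Gf(t)=\int_t^Tf^m\diff\sigma\le T\Big(\frac Tt\Big)^{\frac m{1-m}}f(t)^m .
\]

(c) The functions $\Sg_tg_n$ tend to zero in $L^1$ and are dominated by $f(t)\in L^q$. So they tend to zero in $L^q$. By \eqref{T}, $T(g_n)\le t+T(\Sg_tg_n)\to t$.
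\end{proof}

\begin{proof}[Proof of Proposition \ref{prop smoothing}]
Let $g_R$ correspond to $u_0\one_{E_R}$. Then $\|g_R\|_1\to0$, $T(g_R)\to\Te$, and $f_0-g_R$ is bounded for each $R$. The first two assertions follow from parts (c) and (a) of Lemma \ref{lem smoothing}. If $\Te<\infty$, then \eqref{T} gives $T(f_0)<\infty$.

Let $\Te<t<T(f_0)$. By parts (a) and (b) of the lemma, there is $\delta>0$ such that $\delta\le f(t_0)\le1/\delta$ for all $t_0$ near $t$. Choose such a $t_0<t$ with $2(1-m)(t-t_0)<\delta^{1-m}$. Consider the regular solutions with data $e^{\eps\Delta}f(t_0)$. By comparison with spatially constant solutions, they stay between two positive constants on $[0,t-t_0]$, uniformly in $\eps$. At time $t-t_0$ they are therefore bounded in every $C^k$, by Proposition \ref{prop known}(ii). They converge in $L^1$ to $f(t)$, which is thus regular.
\end{proof}

\subsection{The proof of Proposition \ref{prop expansion}}
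We need an upper and a lower exponential bound. Both are stated with the uniformity required in Section \ref{sec sharp}. The first uses the iteration of Allard and Almgren \cite{AA}; compare \cite{CCR} for the Yamabe flow.

\begin{lemma}\label{lem stability}
There are $\eps_0,\beta,C>0$, depending only on $N$ and $s$, with the following property. If $F$ is a normalized solution and $\|F(0)-1\|_\infty\le\eps\le\eps_0$, then some bubble $B$ satisfies
\[
\|B-1\|_\infty\le C\eps,\qquad\|F(\tau)/B-1\|_\infty\le C\eps e^{-\beta\tau}\quad\text{for }\tau\ge0 .
\]
\end{lemma}

\begin{proof}
Let $L\ge2$, and let $\eps$ be small depending on $L$. Constants that depend on $L$ are written $C_L$. Comparison with the spatially constant solutions of $\partial_\tau F=F-F^m$ gives $|h|\le C\eps e^\tau$ on $[0,L]$.

Fix $k>N/2$. By \eqref{interp}, $\|PQ(h)\|_{H^k}\le C_L\eps^{3/2}$ on $[1,L]$. Duhamel's formula for \eqref{h} then gives $h(L)=e^{-(L-1)D}h(1)+\cO(C_L\eps^{3/2})$ in $L^\infty$. The modes of degree at least two contribute at most $C\eps e^{-\mu_2L}$ in $L^\infty$. Hence
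\[
h(L)=b+\tfrac{N+2s}2\,a\cdot\xi+\cO\big(\eps e^{-\mu_2L}+C_L\eps^{3/2}\big),\qquad|a|\le C\eps,\quad|b|\le C_L\eps .
\]
By \eqref{Ba}, the oscillation of $F(L)/B_a$ is at most $C\eps e^{-\mu_2L}+C_L\eps^{3/2}$. We fix first $L$ and then $\eps_0$ so that this is at most $\eps/2$. Then \eqref{cross} gives $\|F(L)/B_a-1\|_\infty\le\eps/2$.

The quantity $\|F/B-1\|_\infty$ does not change when a symmetry is applied to both $F$ and $B$. We can therefore iterate, and we obtain bubbles $B^{(j)}$ with $B^{(0)}=1$ and
\[
\|F(jL)/B^{(j)}-1\|_\infty\le2^{-j}\eps,\qquad\|B^{(j+1)}/B^{(j)}-1\|_\infty\le C2^{-j}\eps .
\]
They converge uniformly to a positive function, which is again a bubble. The comparison at the start of the proof controls the intermediate times.
\end{proof}

For the lower bound we use the Dirichlet quotient, as in \cite{BT,FS}. Put
\[
\cN(d)=\frac{\langle mPd,d\rangle}{\|d\|_2^2},\qquad\nu=1+\frac{\mu_2+\mu_3}2 .
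\]

\begin{lemma}\label{lem frequency}
Let $F,\tilde F$ be normalized solutions that tend to $1$ uniformly, and let $d=F^m-\tilde F^m$.
\begin{enumerate}[(a)]
\item If $\tilde F\equiv1$ and $d(0)\ne0$, then $\|d(\tau)\|_2\ge ce^{-C\tau}$ for some $c,C>0$.
\item There is $\eps_1=\eps_1(N,s)>0$ with the following property. If $\|F(0)-1\|_\infty$ and $\|\tilde F(0)-1\|_\infty$ are less than $\eps_1$, $d(1)\ne0$ and $\cN(d(1))\le\nu$, then $e^{\mu_3\tau}\|d(\tau)\|_2\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $v=F^m$ and $\tilde v=\tilde F^m$ solve $\partial_\tau v=mv-mv^{1-p}Pv$. Hence $\partial_\tau d+Dd=R$, where
\[
R=m(1-v^{1-p})Pd-m\big[(v^{1-p}-\tilde v^{1-p})P\tilde v-(1-p)d\big].
\]
As long as $d\ne0$, put $E=\|(mP-\cN)d\|_2/\|d\|_2$ and $\varrho=\|R\|_2/\|d\|_2$. Since $(mP-\cN)d$ is orthogonal to $d$, we have
\begin{equation}\label{freq}
\cN'=\frac{2\langle(mP-\cN)d,\partial_\tau d\rangle}{\|d\|_2^2}\le-2E^2+2E\varrho\le-E^2+\varrho^2
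\end{equation}
and
\begin{equation}\label{log}
(\log\|d\|_2)'\ge1-\cN-\varrho .
\end{equation}
Let $\eta(\tau)=\|v-1\|_{C^2}+\|\tilde v-1\|_{C^2}$. It decays exponentially, by Lemma \ref{lem stability} at a late time and \eqref{interp}.

(a) Here $|R|\le C|d|(|Pd|+|d|)$, so $\varrho\le C\eta$. By \eqref{freq}, $\cN$ is bounded. Then \eqref{log} shows that $d$ never vanishes and gives the claim.

(b) Lemma \ref{lem stability} now applies from time $0$, necessarily with $B=1$. Thus $\eta^2\le C\eps_1e^{-\beta\tau}$ for $\tau\ge1$, with $C=C(N,s)$. Moreover $|R|\le C\eta(|Pd|+|d|)$, whence $\varrho^2\le C\eta^2(E^2+\cN^2)$. For small $\eps_1$, \eqref{freq} becomes
\[
\cN'+\tfrac12E^2\le C\eta^2\cN^2\qquad\text{for }\tau\ge1 .
\]
Hence $1/\cN\ge1/\nu-C\eps_1$. So $\cN\le\nu'$ for some $\nu'<1+\mu_3$, if $\eps_1$ is small. The same inequality then bounds $\int E^2\diff\tau$, and therefore $\int\varrho\diff\tau$. By \eqref{log}, $d$ never vanishes and $\|d(\tau)\|_2\ge ce^{(1-\nu')\tau}$.
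\end{proof}

\begin{proof}[Proof of Proposition \ref{prop expansion}]
Let $\beta_*$ be the supremum of all $\beta$ with $\|h(\tau)\|_2=\cO(e^{-\beta\tau})$. By Lemmas \ref{lem stability} and \ref{lem frequency}(a), $0<\beta_*<\infty$. Fix $\gamma\in(\beta_*,2\beta_*)$ and put $g=-PQ(h)$. By \eqref{interp}, $e^{\gamma\tau}\|g(\tau)\|_{H^k}$ decays exponentially for every $k$.

Let $\Pi_j$ be the projection onto $\cH_j$. For the finitely many $j$ with $\mu_j<\gamma$, equation \eqref{h} gives
\[
\Pi_jh(\tau)=e^{-\mu_j\tau}Y_j-\int_\tau^\infty e^{-\mu_j(\tau-\sigma)}\Pi_jg(\sigma)\diff\sigma
\]
for some $Y_j\in\cH_j$. On the remaining modes $e^{-\tau D}$ has norm at most $e^{-\gamma\tau}$, and we use Duhamel's formula from time $0$. Altogether,
\[
h(\tau)=\sum_{\mu_j<\gamma}e^{-\mu_j\tau}Y_j+\cO(e^{-\gamma\tau})\qquad\text{in every }H^k .
\]
Since $\gamma>\beta_*$, some $Y_j$ is nonzero. If $\ell$ is the least such index, then $\mu_\ell=\beta_*>0$, so $\ell\ge2$. It remains to choose $\gamma<\min\{2\mu_\ell,\mu_{\ell+1}\}$.
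\end{proof}

\section{Proof of Theorem \ref{thm sharp}}\label{sec sharp}

Part (i) was proved above. Part (ii) is a Lyapunov--Perron construction.

\begin{proof}[Proof of Theorem \ref{thm sharp}(ii)]
Fix $k>\frac N2+2$ and $\mu_\ell<\gamma<\min\{2\mu_\ell,\mu_{\ell+1}\}$. Let $X_0$ be the space of functions $r$ with $e^{\gamma\tau}r\in L^2(0,\infty;H^{k+s})$. Let $X\subset X_0$ be the space of those for which also $e^{\gamma\tau}r\in C_b([0,\infty);H^k)$. Both carry their natural norms.

For $g\in X_0$ we solve $\partial_\tau r+Dr=Pg$ mode by mode, integrating from $0$ if $\mu_j>\gamma$ and from $\infty$ if $\mu_j<\gamma$. After multiplication by $e^{\gamma\tau}$, the $j$-th mode is given by convolution with a kernel bounded by $p(1+\mu_j)e^{-|\mu_j-\gamma||\tau|}$. This kernel has $L^1$ norm $\cO(1)$ and $L^2$ norm $\cO((1+j)^s)$. So the solution operator $\mathcal K:X_0\to X$ is bounded.

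For $h_1,h_2$ small in $H^k$, the Moser product estimates give
\begin{align*}
\|Q(h_1)-Q(h_2)\|_{H^{k+s}}\le{}&C\big(\|h_1\|_{H^k}+\|h_2\|_{H^k}\big)\|h_1-h_2\|_{H^{k+s}}\\
&+C\big(\|h_1\|_{H^{k+s}}+\|h_2\|_{H^{k+s}}\big)\|h_1-h_2\|_{H^k}.
\end{align*}
Consider the map $r\mapsto-\mathcal KQ(\delta e^{-\mu_\ell\tau}Y+r)$ on the ball $\|r\|_X\le\delta$. Since $\gamma<2\mu_\ell$, it has size $\cO(\delta^2)$ and Lipschitz constant $\cO(\delta)$. For small $\delta$ it has a fixed point $r$. Then $F=1+\delta e^{-\mu_\ell\tau}Y+r$ is a positive classical solution of $\partial_\tau F+PF^m=F$.

Undo \eqref{rescale} with $t_0=0$ and $T=\delta^{1/\kappa_\ell}$. This gives a classical solution $f$ of \eqref{sphere} with extinction time $T$. By the contraction argument in Lemma \ref{lem semigroup}, it equals $\Sg_tf(0)$. Its relative error is $(T-t)^{\kappa_\ell}(Y+o(1))$, and part (i) gives \eqref{expansion}.
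\end{proof}

For part (iii) we need to know how a solution depends on its datum. The next two lemmas are proved in Section \ref{sec aux}.

\begin{lemma}\label{lem continuity}
Let $f_{0,n}\to f_0\ne0$ in $L^q_+$, with solutions $f_n$ and $f$, and suppose that the limiting bubble of $f$ is $1$. Let $t_1<T=T(f_0)$ satisfy $e^{1-m}(T-t_1)<T$. Let $F$ be the normalized solution associated with $f$ for which $\tau=1$ corresponds to $t=t_1$.

Then for large $n$ there are normalized solutions $F_n$, tending to $1$ as $\tau\to\infty$, such that
\[
F_n(1)=c_n\,\Gamma_{a_n}\frac{f_n(t_1)}{\theta(t_1)},\qquad c_n\to1,\quad a_n\to0,
\]
and $F_n(\tau)\to F(\tau)$ in $C^\infty$ for each $\tau\ge0$.
\end{lemma}

\begin{lemma}\label{lem dense}
Let $f_0$ be regular and $0<t_1<T(f_0)$. For every $\psi_0\in C^\infty(\Sp)$ there is $\psi_1\in C^\infty(\Sp)$ such that
\[
\Sg_{t_1}(f_0+\eps\psi_0)=\Sg_{t_1}f_0+\eps\psi_1+o(\eps)\qquad\text{in every }C^k .
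\]
The functions $\psi_1$ obtained in this way are dense in $H^1(\Sp)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm sharp}(iii)]
Let $\mathcal G\subset L^q_+\setminus\{0\}$ be the set of data with $\ell=2$. It is invariant under the isometries $\Gamma_a$. So we may assume that the datum $f_0$ under consideration has limiting bubble $1$. We use the notation of Lemma \ref{lem continuity}, with $t_1$ so close to $T$ that $\|F(0)-1\|_\infty<\eps_1$. By part (i),
\begin{equation}\label{notG}
f_0\notin\mathcal G\quad\Longleftrightarrow\quad\|F(\tau)^m-1\|_2=\cO(e^{-\mu_3\tau}),
\end{equation}
and likewise for $f_{0,n}$ and $F_n$.

\textit{Step 1. Openness.} Let $f_0\in\mathcal G$. By \eqref{expansion}, $\cN(F(1)^m-1)\to1+\mu_2$ as $t_1\to T$. Fix $t_1$ such that this quotient is less than $\nu$. If $f_{0,n}\to f_0$, then $\cN(F_n(1)^m-1)<\nu$ for large $n$. Lemma \ref{lem frequency}(b) for the pair $F_n,1$ and \eqref{notG} give $f_{0,n}\in\mathcal G$.

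\textit{Step 2. Density.} It suffices to approximate a regular $f_0\notin\mathcal G$. Let $\delta>0$ be small, depending only on $N$ and $s$. Fix $t_1$ such that $v=F(1)^m$ satisfies $\|v-1\|_{C^2}\le\delta$. Fix also $Y\in\cH_2$ with $\|Y\|_2=1$. By Lemma \ref{lem dense} we can choose $\psi_0$ such that
\[
v_\eps:=\Big(\frac{\Sg_{t_1}(f_0+\eps\psi_0)}{\theta(t_1)}\Big)^m=v+\eps\chi+o(\eps)\ \text{ in }H^1,\qquad\|\chi-Y\|_{H^1}\le\delta .
\]
Apply Lemma \ref{lem continuity} along a sequence $\eps\to0^+$. The resulting solutions $F_\eps$ satisfy $F_\eps(1)^m=\Theta v_\eps$. Here $\Theta\phi=(1+b)B_a^m\,\phi\circ\Phi_a$, and $(a,b)\to0$ as $\eps\to0$. We decompose
\[
d:=F_\eps(1)^m-F(1)^m=\Theta(v_\eps-v)+(\Theta-\mathrm{Id})(v-1)+(\Theta1-1).
\]
In $H^1$, the first term is $\eps\chi+o(\eps)$, and the second has norm at most $C\delta(|a|+|b|)$. The third is given by \eqref{Ba}. Thus
\[
d=d_0+r,\qquad d_0=\eps Y+\tfrac{N-2s}2\,a\cdot\xi+b,\qquad\|r\|_{H^1}\le(C\delta+o(1))(\eps+|a|+|b|).
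\]
The three terms of $d_0$ are orthogonal eigenfunctions of $P$. So $\|d_0\|_2\ge c(\eps+|a|+|b|)$ and $\cN(d_0)\le1+\mu_2$. Note that we need no bound for $a,b$ in terms of $\eps$.

For small $\delta$ and $\eps$ we conclude that $d\ne0$ and $\cN(d)\le\nu$. By Lemma \ref{lem frequency}(b), $e^{\mu_3\tau}\|F_\eps^m-F^m\|_2\to\infty$. Since $f_0\notin\mathcal G$, it follows from \eqref{notG} that $f_0+\eps\psi_0\in\mathcal G$.
\end{proof}

\subsection{Auxiliary lemmas}\label{sec aux}

\begin{proof}[Proof of Lemma \ref{lem continuity}]
Let $t_0>0$. Since $f_{0,n}$ converges in $L^q$, by \eqref{T} there is $M$ such that $T((f_{0,n}-M)_+)<t_0$ for all $n$. By Lemma \ref{lem smoothing}(a), the $f_n$ are uniformly bounded on compact time intervals in $(0,\infty)$. In particular, the times $T_n=T(f_{0,n})$ are bounded.

Since $f_n\to f$ in $L^1$ uniformly in time, Lemma \ref{lem smoothing}(b) gives uniform positive lower bounds on compact subintervals of $(0,T)$, for large $n$. There the $f_n$ are regular by Proposition \ref{prop smoothing}. By Proposition \ref{prop known}(ii), $f_n(t)\to f(t)$ in every $C^k$, locally uniformly in $t\in(0,T)$. In particular $f_n(t_1)/f(t_1)\to1$ uniformly, so $T_n\to T$ by \eqref{T} and monotonicity.

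Let $\hat F_n$ be the normalized solution associated with $f_n$ for which $\tau=1$ corresponds to $t_1$. Then $\hat F_n(\tau)\to F(\tau)$ smoothly for each $\tau\ge0$. Applying Lemma \ref{lem stability} at arbitrarily late fixed times, we see that the limiting bubbles of the $\hat F_n$ tend to $1$. They are thus mapped to $1$ by symmetries $\Gamma_{a_n}$ with $a_n\to0$. We put $F_n=\Gamma_{a_n}\hat F_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem dense}]
Let $f(t)=\Sg_tf_0$ and $\omega=mf^{m-1}$, which is smooth and positive on $[0,t_1]\times\Sp$. The operators $P\omega$ and $\omega P$ are elliptic with positive principal symbol. By G\aa rding's inequality and standard linear theory, the associated parabolic equations are well posed in every $H^k$, $k\in\R$, and their solutions are smooth after the initial time.

\textit{Step 1. Differentiability.} Let $\psi$ solve $\partial_t\psi+P(\omega\psi)=0$ with $\psi(0)=\psi_0$, and let $f_\eps(t)=\Sg_t(f_0+\eps\psi_0)$. Comparison with $\Sg_t(cf_0)=cf(c^{m-1}t)$ for $c=1\pm C\eps$ gives $|f_\eps-f|\le C\eps$ on $[0,t_1]$. Hence $r=f_\eps-f-\eps\psi$ solves $\partial_tr+P(\omega r+e)=0$ with $|e|\le C\eps^2$ and $r(0)=0$. Therefore
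\[
\frac12\frac{\diff}{\diff t}\langle r,Gr\rangle=-\int\omega r^2-\int er\le C\eps^4 .
\]
So $\|r(t_1)\|_{H^{-s}}\le C\eps^2$. By Proposition \ref{prop known}(ii), $r(t_1)$ is bounded in every $C^k$. Interpolation gives the expansion with $\psi_1=\psi(t_1)$.

\textit{Step 2. Density.} Let $\zeta_1\in H^{-1}$ annihilate every $\psi_1$. Put $\tilde\omega(\sigma)=\omega(t_1-\sigma)$, and solve $\partial_\sigma\zeta=-\tilde\omega P\zeta$ with $\zeta(0)=\zeta_1$. Then $\langle\zeta(t_1-t),\psi(t)\rangle$ is constant in $t$. Since $\psi_0$ is arbitrary, $\zeta(t_1)=0$.

For $\sigma>0$ let $H=\int\zeta^2/\tilde\omega$ and $K=\langle\zeta,P\zeta\rangle$. Wherever $H>0$, we have
\[
|H'+2K|\le CH,\qquad K'=-2\int\tilde\omega(P\zeta)^2\le-\frac{2K^2}H .
\]
Hence $(K/H)'\le CK/H$ and $(\log H)'\ge-2K/H-C$. So if $H$ is positive at some $\sigma>0$, it stays positive up to $t_1$. This is impossible, so $\zeta(\sigma)=0$ for all $\sigma>0$, and $\zeta_1=0$.
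\end{proof}

\section{Proof of Theorem \ref{thm data}}\label{sec data}

Since $Iu_0=U\,(Gf_0)\circ\mathcal S$, the number $\Lambda=\Lambda(u_0)$ is the least constant with
\[
G\big((Gf_0)^p\big)\le\Lambda\,Gf_0\qquad\text{a.e.\ on }\Sp .
\]

\begin{proof}[Proof of Theorem \ref{thm data}(i)]
If $f_0\notin L^1$, then $\Lambda=\infty$ by convention and $T_*=\infty$ by \eqref{L1}. So let $f_0\in L^1_+$.

Suppose that $T=T(f_0)<\infty$. By \eqref{dual} and H\"older's inequality,
\[
(Gf_0)^p=\Big(\int_0^Tf^m\diff t\Big)^p\le T^{p-1}\int_0^Tf\diff t .
\]
Applying $G$ and using $Gf(t)\le Gf_0$ gives $\Lambda\le T^p$.

Suppose that $\Lambda<\infty$, and put $g_0=f_0+\Lambda^{-1}(Gf_0)^p$. Then $Gg_0\le2Gf_0$. Hence $g_0\in L^1_+$, and
\[
g_0^m\ge\Lambda^{-m}Gf_0\ge\tfrac12\Lambda^{-m}Gg_0 .
\]
Lemma \ref{lem comparison}(b) gives $T(f_0)\le T(g_0)\le\frac2{1-m}\Lambda^m=\frac{N+2s}{2s}\Lambda^m$.
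\end{proof}

\begin{proof}[Proof of Theorem \ref{thm data}(ii)]
By part (i), condition \eqref{vanishing} means $\Te=0$. Either side of the equivalence implies $f_0\in L^1_+$, by \eqref{L1}.

If $\Te=0$, then $f(t)$ is bounded for all $t>0$ by Proposition \ref{prop smoothing}. The same is true for every smaller datum. So \eqref{T} and Theorem \ref{thm main} apply to it.

Now let $0<\Te\le T(f_0)<\infty$. We construct a nonzero datum $g\le f_0$ for which \eqref{rate} fails. We identify $E_R$ with its image on the sphere, and we fix numbers $0<t_j<\Te$ with $t_j\to\Te$.

\textit{Step 1.} We claim that there are bounded functions $0\le k_j\le f_0$, carried by disjoint sets $E_{R_j}\setminus E_{R_j'}$ with $R_j\to\infty$, such that
\[
T(k_j)=t_j,\qquad T(k_1+\dots+k_j)<\Te .
\]
Suppose that $k_1,\dots,k_{j-1}$ have been chosen, and call their sum $\bar k$. For each $R$ we have $T(f_0\one_{E_R})\ge\Te>t_j$. By semicontinuity, $T(f_0\one_{E_R\setminus E_{R'}})>t_j$ for some $R'>R$. Multiplying this bounded function by a constant less than one, we obtain $k^R$ with $T(k^R)=t_j$. Moreover, $\|k^R\|_1\to0$ as $R\to\infty$.

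Fix $t$ with $\max\{T(\bar k),t_j\}<t<\Te$. By Lemma \ref{lem smoothing}(a) with $M=\|\bar k\|_\infty$, the functions $\Sg_t(\bar k+k^R)$ are bounded uniformly in $R$. They converge to $\Sg_t\bar k=0$ in $L^1$, hence also in $L^q$. By \eqref{T}, $T(\bar k+k^R)<\Te$ for large $R$. We take $k_j=k^R$ for such an $R$.

\textit{Step 2.} Let $g=\sum_jk_j\le f_0$. By semicontinuity, $T(g)\le\Te$. If $\Sg_tg\in L^q$, then Lemma \ref{lem smoothing}(c) gives $t\ge\lim T(k_j)=\Te\ge T(g)$. Thus $g$ violates condition (ii) of Theorem \ref{thm main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor cyl}]
Let $V=|x|^{-\frac{N+2s}2}$, which corresponds to an element of $L^1_+$. It is classical that $IV=C_H^{-1}V^m$. Since $V$ is invariant under $O(N)$ and under the dilation symmetry, the solution with datum $V$ has the form $\varphi(t)V$. By \eqref{dual}, $\varphi'=-C_H\varphi^m$. Hence $T_*(V)=\frac1{(1-m)C_H}$.

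By dilation invariance, $T_*(V\one_{\{|x|>R\}})$ does not depend on $R$. Letting $R\to0$ and using monotonicity and semicontinuity, we see that it equals $T_*(V)$. Likewise $T_*(V\one_{\{|x|<R\}})=T_*(V)$ for all $R$. So the two examples have $\Te=T_*$.

Finally, for $u_0$ as in the statement and large $R$, the function $u_0\one_{E_R}$ lies between $(A\pm\eps)V\one_{\{|x|>R\}}$. This gives the value of $\Te$, and Proposition \ref{prop smoothing} gives $T_*<\infty$.
\end{proof}

\section{Sign-changing case}\label{sec sign}

On the sphere we consider the gradient flow of $\frac1q\int|f|^q$ for the norm $\|f\|_*^2=\langle f,Gf\rangle$. Its resolvent equation is $f+\eps Pv=g$ with $v=|f|^{m-1}f\in H^s$. Testing the difference of two such equations with $(v_1-v_2)_+$ shows that the resolvent preserves order, and hence so does the flow. The flow agrees with $\Sg_t$ on regular data, and by continuity on all of $L^q_+$. Writing $f_0=f_+-f_-$ for the decomposition into positive and negative parts, we obtain
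\begin{equation}\label{sandwich}
-\Sg_tf_-\le f(t)\le\Sg_tf_+ .
\end{equation}
In particular, the extinction time $T$ is finite.

\begin{proof}[Proof of Theorem \ref{thm sign}]
\textit{Step 1. A lower bound for $T$.} We use the standard monotonicity of a Rayleigh quotient; compare \cite{BH,BII}. Let $H=\|f\|_*^2$ and $K=\int|f|^q$. By \cite{Br}, these functions are absolutely continuous, and for a.e.\ $t<T$,
\[
H'=-2K,\qquad K'=-q\|\partial_tf\|_*^2\le-q\,\frac{K^2}H .
\]
So $KH^{-q/2}$ is nonincreasing. Since $(H^{\frac{1-m}2})'=-(1-m)KH^{-q/2}$, it follows that $(1-m)T\ge H(0)/K(0)$.

\textit{Step 2. One sign disappears first.} Hypothesis \eqref{two bubbles} reads $\|f_0\|_*^2\ge2^{-2s/N}\|f_0\|_q^2$. Note that $\frac{2s}N=\frac{1-m}q=\frac2q-1$.

If $\|f_+\|_q=\|f_-\|_q$, then \eqref{sobolev} and $\langle f_+,Gf_-\rangle>0$ would give $\|f_0\|_*^2<2\|f_+\|_q^2=2^{-2s/N}\|f_0\|_q^2$, which is excluded. After a change of sign we may thus assume $\|f_-\|_q^q<\frac12\|f_0\|_q^q$. By \eqref{T} and Step 1,
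\[
(1-m)T(f_-)\le\|f_-\|_q^{1-m}<2^{-\frac{2s}N}\|f_0\|_q^{1-m}\le\frac{H(0)}{K(0)}\le(1-m)T .
\]
By \eqref{sandwich}, at time $T(f_-)<T$ the solution is a nonzero element of $L^q_+$. Theorem \ref{thm main} applies from that time on.

\textit{Step 3. Optimality.} For $u_0=U[Re_1,1]^p-U[-Re_1,1]^p$, the quotient $\|u_0\|_q^2/\|u_0\|_{\dot H^{-s}}^2$ tends to $2^{2s/N}S_{N,s}$ as $R\to\infty$. By uniqueness the solution is odd in $x_1$, so it changes sign at all times before extinction.
\end{proof}

\appendix
\section{Proposition \ref{prop known} in dimension one}

Let $N=1$ and $s<\frac12$. Short time existence and part (ii) belong to the local theory of the uniformly parabolic equation $\partial_tv=-mv^{1-p}Pv$. They rest on H\"older and Schauder estimates, in which the dimension plays no role; see \cite{SS} and \cite[Section 4]{JX}. For the global statements we reproduce the reflection argument of \cite{Ye,JX}.

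Let $f$ be the smooth positive solution on its maximal interval $[0,T)$. By comparison with constants, $T<\infty$ and $\max f$ is nonincreasing. Put $w=u^m$ and $\rho=w^{-1/(1-2s)}$. Taylor expansion at the pole $\mathcal S(\infty)$ gives
\[
\rho(t,x)=c(t)|x-y(t)|+\cO(|x|^{-1})\qquad\text{as }|x|\to\infty ,
\]
where $y(t)$ is a fixed nonzero multiple of the derivative of $\log f(t)$ at the pole. Also $\rho(0,\cdot)$ is increasing for large $x$. Hence, for some large $L$, the function $W(t,x)=w(t,x)-w(t,2L-x)$ satisfies $W(0,\cdot)\ge0$ on $\{x<L\}$. The same $L$ works for all rotations and reflections of $f_0$.

Let $\Omega_t=\{x<L:W(t,x)<0\}$. The function $W$ is odd about $L$, and $|x-x'|\le|x-(2L-x')|$ for $x,x'<L$. So the singular integral formula gives
\[
\frac{\diff}{\diff t}\int_{x<L}\big(u(t,2L-x)-u(t,x)\big)_+\diff x=\int_{\Omega_t}(-\Delta)^sW\diff x\le0 .
\]
Thus $W\ge0$ on $\{x<L\}$ at all times. Letting $x\to-\infty$ yields $y(t)\le L$. By rotating and reflecting, we get $|\nabla\log f|\le C$, and so $\max f(t)\le C\min f(t)$. By (ii) and maximality, $\min f$ cannot stay away from zero as $t\to T$. This proves (i).

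The rest of Section \ref{sec sphere} and Lemma \ref{lem stability} use only (i) and (ii). By \eqref{cross} and the Harnack inequality just proved, $F$ stays between two positive constants. Hence it is bounded in every $C^k$. For $v=F^m$, the functional $\frac12\langle v,Pv\rangle-\frac1{p+1}\int v^{p+1}$ has time derivative $-p\int v^{p-1}(\partial_\tau v)^2$. So along a sequence of times $F$ converges to a positive stationary solution, which is a bubble by \cite{CLO}. Lemma \ref{lem stability}, applied after a symmetry, now gives (iii).

\end{document}
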